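# On the inverse problem for phase-lock intervals of flows on the two-torus, rotation number quantization and Dubrovin type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider families $d\theta/d\tau=B+F(\theta,\tau)$ of flows on the two-torus. They include the model of the overdamped Josephson junction, where phase-lock occurs only at integer rotation numbers because the equation is a Riccati equation (Buchstaber, Karpov and Tertychnyi). Here we solve the inverse problem for rapidly decreasing data. We prove that the widths of the phase-lock intervals can be prescribed at all rational rotation numbers simultaneously, with no smallness assumption, and so can the bifurcation diagrams of periodic orbits inside the intervals. In particular, every set of rationals is the set of phase-locked rotation numbers of a smooth family. We characterize the diagrams of the families with integer quantization: they contain one arbitrary function for each integer. Thus quantization does not force the Riccati form, even for analytic families. Conversely, we show that on a parameter interval without phase-lock the rotation number of any smooth family is analytic and all the flows are smoothly linearizable, including those with Liouville rotation numbers. The proofs use an Abel map containing arbitrary functions, Dubrovin type equations and a self-adjoint operator of order zero.

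## 1. Introduction

### 1.1. The problem and a brief description of the results

Set $\mathbb T=\mathbb R/\mathbb Z$. A function $F:\mathbb T^2\to\mathbb R$ defines the family of differential equations
$$\frac{d\theta}{d\tau}=B+F(\theta,\tau),\qquad B\in\mathbb R.\tag{1.1}$$
Its rotation number $\rho(B)=\lim_{\tau\to\infty}\theta(\tau)/\tau$ is continuous and non-decreasing in $B$. For $r\in\mathbb Q$ the set $I_r=\rho^{-1}(r)$ is a segment or a point, and we denote its length by $w_r$. If $w_r>0$, then $I_r$ is called a *phase-lock interval*.

For $F=a\cos2\pi\theta+s\cos2\pi\tau$ family (1.1) models the overdamped Josephson junction, and its phase-lock intervals are the Shapiro steps. V. M. Buchstaber, O. V. Karpov and S. I. Tertychnyi [5] found that this model has the *quantization effect*: $w_r=0$ for all $r\notin\mathbb Z$. The reason is that $e^{2\pi i\theta}$ satisfies a Riccati equation, so the Poincaré map is a Möbius transformation. The same reduction underlies the study of the model through Heun and Painlevé III equations, see [3, 10].

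Beyond Riccati equations, the known results say that quantization is exceptional. It has infinite codimension [13]. A. Glutsyuk and L. Rybnikov [11] treated a problem of Buchstaber on the families with $F=v(\theta)+f(\tau)$. They proved that for every analytic non-sinusoidal $v$ some $f$ produces phase-lock at all the rationals. This leaves two questions.

- Does quantization force the Riccati form, apart from trivial cases such as autonomous equations and finite coverings?
- Which collections of phase-lock intervals can a family (1.1) have?

We answer the first question in the negative. For the second we show that rapidly decreasing widths are subject to no relation or inequality at all, and that the same is true of the whole bifurcation diagrams (Subsection 1.2). This gives a complete description of the diagrams compatible with quantization (Subsection 1.3). Two properties of Riccati families do follow from quantization alone: analyticity of $\rho$ and smooth linearizability between the steps (Subsection 1.4).

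### 1.2. Profiles and widths of phase-lock intervals

We always write $r=p/q$ in lowest terms with $q>0$, and set $\operatorname{ht}(r)=|p|+q$. Smooth means $C^\infty$.

Given a point $z=(\theta_0,\tau_0)$, there is exactly one value of $B$ for which the solution through $z$ satisfies $\theta(\tau_0+q)=\theta_0+p$. Denote this value by $\mu_r(z)$ and the corresponding closed orbit by $\Gamma_r(z)$. One has $I_r=\mu_r(\mathbb T^2)$. For smooth $F$ the curves $\Gamma_r(z)$ fiber the torus over a circle, see Proposition 2.1.

**Definition 1.1.** A smooth function $g:\mathbb T\to\mathbb R$ is an *$r$-profile* of a smooth family (1.1) if
$$\mu_r=c_r+g\circ v_r.$$
Here $c_r$ is a constant, and $v_r:\mathbb T^2\to\mathbb T$ is a smooth map with $\partial_\theta v_r>0$ whose fibers are the curves $\Gamma_r(z)$.

A profile is defined up to adding a constant and reparametrizing the circle. Its graph is the bifurcation diagram, since the closed orbits with rotation number $r$ and parameter $B$ correspond bijectively to the solutions of $g(v)=B-c_r$. In particular, $w_r=\max g-\min g$.

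A collection $(g_r)$ of smooth functions on $\mathbb T$ is *rapidly decreasing* if $\sup_r\operatorname{ht}(r)^k\|g_r\|_{C^k}<\infty$ for every $k$. The next theorem is our main result.

**Theorem 1.2.** *For every rapidly decreasing collection $(g_r)_{r\in\mathbb Q}$ there exists $F\in C^\infty(\mathbb T^2)$ such that $g_r$ is an $r$-profile of family (1.1) for every $r\in\mathbb Q$. Moreover, $F$ can be chosen so that*
$$F=-\sum_{r\in\mathbb Q}g_r\circ v_r.\tag{1.2}$$
*If the $g_r$ are real-analytic and only finitely many of them are non-zero, then $F$ can be chosen real-analytic.*

Taking $g_r(v)=\frac12w_r\cos2\pi v$, we get the following.

**Corollary 1.3.** *Let the numbers $w_r\ge0$, $r\in\mathbb Q$, decrease faster than every power of $\operatorname{ht}(r)$. Then some smooth family (1.1) has $|I_r|=w_r$ for all $r$. In particular, every subset of $\mathbb Q$ is the set of rotation numbers of the phase-lock intervals of a smooth family.*

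In lower regularity a summability condition is enough.

**Theorem 1.4.** *Let $w_r\ge0$ and $W:=\sum_{r=p/q}q\,w_r<\infty$. Then there exists a continuous $F$, Lipschitz in $\theta$ with constant at most $\pi W$, such that $|I_r|=w_r$ for all $r\in\mathbb Q$.*

### 1.3. Families with the quantization effect

**Theorem 1.5.** *1) For a sequence $(g_n)_{n\in\mathbb Z}$ of smooth functions on $\mathbb T$ the following statements are equivalent:*

*a) the $g_n$ are the $n$-profiles of a smooth family (1.1);*

*b) they are the $n$-profiles of a smooth family (1.1) with the quantization effect;*

*c) the sequence becomes rapidly decreasing after one adds a constant to each $g_n$ and reparametrizes it.*

*2) Suppose that for some $C,\eta>0$ each $g_n$ extends holomorphically to the strip $|\operatorname{Im}v|<\eta\operatorname{ht}(n)$ and is bounded there by $Ce^{-\eta\operatorname{ht}(n)}$. Then the family in b) can be chosen real-analytic.*

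Thus all the fractional steps of any smooth family can be removed without changing the width or the bifurcation diagram of any integer step. A Riccati equation has at most two limit cycles. An analytic family with quantization can have any prescribed positive even number of them in each step, independently from step to step. An explicit example is given in Section 3.

### 1.4. Parameter intervals without phase-lock

**Theorem 1.6.** *Let $F$ be smooth, and let $\rho$ be strictly increasing on an open interval $J$.*

*1) The function $\rho$ is real-analytic on $J$, and $\rho'\ge1$ there. It extends holomorphically from $J$ to the upper half-plane and maps this half-plane into itself.*

*2) For every $B\in J$ a smooth diffeomorphism $(\theta,\tau)\mapsto(\theta+\xi_B(\theta,\tau),\tau)$ of the torus transforms (1.1) to $d\theta/d\tau=\rho(B)$. The function $\xi_B$ depends analytically on $B$.*

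*3) If $J=\mathbb R$, then $F$ does not depend on $\theta$.*

No arithmetic condition on $\rho(B)$ is imposed. The theorem applies between any two consecutive steps of a family with quantization. Statement 3) is an analogue of Borg's theorem that a Hill operator without spectral gaps has constant potential.

### 1.5. Relation to spectral theory. Historical remarks

If $F$ is a trigonometric polynomial of degree one in $\theta$, then (1.1) is the projectivization of a periodic Dirac system with spectral parameter $B$. The segments $I_n$ are its spectral gaps, and the $\mu_n$ are Dirichlet type eigenvalues. The Josephson model and its deformation in [1] are Riccati equations of this or a similar kind. Inverse problems with prescribed gap data were solved for the Hill operator by Marchenko and Ostrovskii [16] and by Garnett and Trubowitz [9]; for the Dirac operator see [15]. Theorem 1.2 is a nonlinear counterpart of their existence statements. The gaps are now indexed by a dense set, and each gap carries a function instead of finitely many numbers.

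The local formulas in Subsection 2.3 are not new. They are Dubrovin's equations [7] with the square root of the spectral polynomial replaced by arbitrary functions. Ferapontov [8] used such formulas to integrate weakly nonlinear hydrodynamic systems. The vector field $\partial_\tau+(B+F)\partial_\theta$ is a Lax operator of the hierarchy studied in [17, 20]. What we add is the identification of the Riemann invariants of these systems with the functions $\mu_r$, the solution of the periodicity conditions for arbitrary data, and estimates independent of the number of intervals.

Families of circle diffeomorphisms with strictly monotone rotation number were studied by Parkhe [19]. Lemma 2.5 adapts Tsujii's estimate [21], and the inequality $\rho'\ge1$ is related to [18]. The function $\varrho$ in Subsection 2.6 is an analogue for flows of Arnold's complex rotation number, see [4]. Operators of order zero similar to the one used there appear in the theory of internal waves [6].

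### 1.6. Plan of the proofs

Subsection 2.1 contains elementary properties of the functions $\mu_r$. In Subsection 2.2 we give each of finitely many profiles a positive mass and place the segments $I_r$ on the line so that certain period equations hold. These equations can be written as sums of non-negative terms. This yields both their solvability and lower bounds for the distances between the segments. In Subsection 2.3 we invert an Abel map and obtain a family with the given profiles. We pass to infinitely many profiles in Subsections 2.4 and 2.5.

In Subsection 2.6 we express invariant densities through the resolvent of a self-adjoint operator. We use this to prove Theorems 1.5 and 1.6 in Subsections 2.7 and 2.8. Section 3 treats an example with two steps.

### 1.7. Open problems

We classify the profiles of the families with quantization, but not the functions $F$ themselves. No uniqueness is claimed in Theorem 1.2.

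**Problem 1.7.** Let $F$ be real-analytic and have finitely many phase-lock intervals $I_{r_1},\dots,I_{r_N}$. Is $F+\sum_n\mu_{r_n}$ always independent of $\theta$, as it is in (1.2)?

For non-integer steps rapid decrease is sufficient but not necessary. Near an end of a phase-lock interval the widths typically decay like a power of $q$, see [14].

**Problem 1.8.** Describe all the collections $(w_r)_{r\in\mathbb Q}$ realized by smooth families.

## 2. Proof of main results

### 2.1. Background material

**Proposition 2.1.** *Let $F$ be continuous and Lipschitz in $\theta$. Then $\mu_r$ is well-defined and continuous, and $I_r=\mu_r(\mathbb T^2)$. For two such functions $F$, $\widetilde F$ one has*
$$\sup|\mu_r-\widetilde\mu_r|\le\sup|F-\widetilde F|.\tag{2.1}$$
*In particular, $|\mu_r-r|\le\sup|F|$. If $F$ is smooth, then an $r$-profile exists.*

**Proof.** The value $\theta(\tau_0+q)$ is continuous in $(z,B)$. It increases strictly from $-\infty$ to $+\infty$ as a function of $B$. Hence $\mu_r$ is well-defined and continuous. By Poincaré's theorem [2], $\rho(B)=p/q$ if and only if some solution satisfies $\theta(\tau_0+q)=\theta(\tau_0)+p$. This gives $I_r=\mu_r(\mathbb T^2)$. Inequality (2.1) follows from the comparison theorem for scalar equations.

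Let $F$ be smooth. Then $\mu_r$ is smooth by the implicit function theorem, and it is constant on each $\Gamma_r(z)$. So these curves are the orbits of the smooth field $\partial_\tau+(\mu_r+F)\partial_\theta$. Its flow is a free action of $\mathbb R/q\mathbb Z$, and we take for $v_r$ the quotient projection. $\square$

### 2.2. The period equations

Fix rationals $r_1<\dots<r_N$, $r_n=p_n/q_n$, and smooth functions $g_1,\dots,g_N$ on $\mathbb T$ with $|g_n''|\le M$. Fix *masses* $m_n>0$ with $\sum m_n=1$, and set $\bar r=\sum m_nr_n$.

For $c\in\mathbb R^N$ let $[a_n,b_n]$ be the range of $c_n+g_n$. We consider only those $c$ for which all the numbers $\delta_k=a_{k+1}-b_k$ are positive. Set
$$S_n(B)=\int_0^1\frac{du}{B-c_n-g_n(u)},\qquad S=\sum_nm_nS_n.$$
If $B$ lies at distance $\delta>0$ from $[a_n,b_n]$, then
$$|S_n(B)|\ge\frac1{2\sqrt{\delta(\delta+M)}}.\tag{2.2}$$
Indeed, the denominator has constant sign. Its modulus is at most $2\delta$ on the arc of length $\sqrt{\delta/(\delta+M)}$ centered at the appropriate extremum of $g_n$.

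By (2.2), $S$ decreases strictly from $+\infty$ to $-\infty$ on each interval $(b_k,a_{k+1})$. So it has a unique zero $\zeta_k$ there, which depends continuously on $c$. Set
$$\Theta_k=-\sum_nm_nr_nS_n(\zeta_k),\qquad k=1,\dots,N-1.$$
Since $S(\zeta_k)=0$, for every real $r$ one has
$$\Theta_k=\sum_nm_n(r-r_n)S_n(\zeta_k).\tag{2.3}$$
The key observation is that *all the terms in (2.3) are non-negative when $r\in[r_k,r_{k+1}]$.*

**Lemma 2.2.** *There exists $c$ such that*
$$\Theta_1=\dots=\Theta_{N-1}=1,\qquad\sum_nc_n-\sum_k\zeta_k=\bar r.\tag{2.4}$$
*For this $c$ and any $n\ne j$, the distance $\delta_{nj}$ between $[a_n,b_n]$ and $[a_j,b_j]$ satisfies*
$$\delta_{nj}\ge\frac{m_n^2}{4(1+M)\,q_n^2q_j^2}.\tag{2.5}$$

**Proof.** The $\Theta_k$ are continuous functions of $(\delta_1,\dots,\delta_{N-1})$. Consider them on the cube $[\varepsilon,1/\varepsilon]^{N-1}$ with small $\varepsilon>0$.

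If $\delta_k=\varepsilon$, then (2.2) and (2.3) with $r=r_{k+1}$ give
$$\Theta_k\ge\frac{m_k(r_{k+1}-r_k)}{2\sqrt{\varepsilon(\varepsilon+M)}}>1.$$
Let now $\delta_k=1/\varepsilon$. The sums $\sum_{n\le k}m_n|S_n(\zeta_k)|$ and $\sum_{n>k}m_n|S_n(\zeta_k)|$ are equal. One of them is at most $2\varepsilon$, because $\zeta_k$ lies at distance at least $\delta_k/2$ from $b_k$ or from $a_{k+1}$. Hence $\Theta_k\le2\varepsilon(r_N-r_1)<1$.

Each function $\Theta_k-1$ thus has opposite signs on the $k$-th pair of opposite faces of the cube. By the Poincaré–Miranda theorem these functions have a common zero. Adding $t$ to all the $c_n$ preserves the $\Theta_k$ and adds $t$ to $\sum c_n-\sum\zeta_k$. This gives (2.4).

To prove (2.5), take $r=r_j$ in (2.3), with $k=j-1$ if $n<j$ and with $k=j$ if $n>j$. We get $m_n|r_j-r_n|\,|S_n(\zeta_k)|\le1$. The point $\zeta_k$ lies between the two segments, so (2.2) yields
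$$m_n|r_j-r_n|\le2\sqrt{\delta_{nj}(\delta_{nj}+M)}.$$
Since $|r_j-r_n|\ge1/(q_nq_j)$, this proves (2.5) when $\delta_{nj}\le1$. For $\delta_{nj}>1$ it is obvious. $\square$

### 2.3. The Abel map. Families with finitely many phase-lock intervals

Fix $c$ as in Lemma 2.2. For $v\in\mathbb R^N$ write $\mu_n=c_n+g_n(v_n)$. We will see that this agrees with the notation $\mu_{r_n}$ of Subsection 1.2. Define the *Abel map* $A=(A_0,\dots,A_{N-1}):\mathbb R^N\to\mathbb R^N$ by
$$A_0(v)=\sum_n\frac{m_n}{q_n}v_n,\qquad A_k(v)=\sum_n\frac{m_n}{q_n}\int_0^{v_n}\frac{du}{\zeta_k-c_n-g_n(u)}.$$
In the variables $x_n=m_n\,dv_n/q_n$ its differential is
$$x\mapsto\Big(\sum_nx_n,\ \sum_n\frac{x_n}{\zeta_1-\mu_n},\dots,\sum_n\frac{x_n}{\zeta_{N-1}-\mu_n}\Big).\tag{2.6}$$
If $x$ lies in the kernel, then the numerator of the rational function $\sum x_n/(B-\mu_n)$ has degree at most $N-2$ and has $N-1$ zeros. So $x=0$, and $dA$ is invertible. It is also $\mathbb Z^N$-periodic, hence has bounded inverse. By Hadamard's global inverse function theorem $A$ is a diffeomorphism.

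Define $v(\theta,\tau)$ and $F$ by
$$A(v(\theta,\tau))=(\theta-\bar r\tau,\ \tau,\dots,\tau),\qquad F=-\sum_ng_n(v_n).\tag{2.7}$$
Define also the functions $E_n$ by
$$Q(B):=\frac{\prod_k(B-\zeta_k)}{\prod_n(B-\mu_n)}=\sum_n\frac{E_n}{B-\mu_n}.$$
The zeros and the poles of $Q$ interlace, so $E_n>0$. Expanding at infinity and using (2.4), we get
$$\sum_nE_n=1,\qquad\sum_nE_n\mu_n=\sum_n\mu_n-\sum_k\zeta_k=\bar r-F.\tag{2.8}$$

**Proposition 2.3.** *1) The function $F$ is smooth on $\mathbb T^2$, and it is real-analytic if the $g_n$ are. One has $v(0,0)=0$ and*
$$v_n(\theta+1,\tau)=v_n(\theta,\tau)+q_n,\qquad v_n(\theta,\tau+1)=v_n(\theta,\tau)-p_n.\tag{2.9}$$

*2) The Dubrovin type equations hold:*
$$dv_n=\frac{q_n}{m_n}E_n\,\omega_n,\qquad\omega_n:=d\theta-(\mu_n+F)\,d\tau.\tag{2.10}$$

*3) Each $g_n$ is an $r_n$-profile of (1.1), with $\mu_{r_n}=\mu_n$. For every other rational $r$ the function $\mu_r$ is constant.*

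**Proof.** 1) Adding $(q_1,\dots,q_N)$ to $v$ adds $1$ to $A_0$ and adds $S(\zeta_k)=0$ to $A_k$. Subtracting $(p_1,\dots,p_N)$ adds $-\bar r$ to $A_0$ and adds $\Theta_k=1$ to $A_k$. This gives (2.9), and the rest of the statement follows.

2) The map (2.6) sends the vector $x_n=E_n$ to $(1,0,\dots,0)$, since $Q(\zeta_k)=0$. It sends $x_n=-(\mu_n+F)E_n$ to $(-\bar r,1,\dots,1)$. The first coordinate here is given by (2.8), and the others by
$$-\sum_n\frac{(\mu_n+F)E_n}{\zeta_k-\mu_n}=\sum_nE_n-(\zeta_k+F)Q(\zeta_k)=1.$$
Comparison with the derivatives of (2.7) in $\theta$ and $\tau$ proves (2.10).

3) By (2.10), $\partial_\theta v_n>0$, and each level curve of $v_n$ is the graph of a solution of (1.1) with $B$ equal to the constant value of $\mu_n$ on it. By (2.9) this curve is invariant under translation by $(p_n,q_n)$. Hence $\mu_{r_n}=\mu_n$. Since $p_n$ and $q_n$ are coprime, each fiber of $v_n\bmod1$ on the torus is a single closed curve. So $g_n$ is an $r_n$-profile and $I_{r_n}=[a_n,b_n]$.

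Let $B$ lie outside these segments. Along the solutions of (1.1) one has $d\mu_n/d\tau=(B-\mu_n)\partial_\theta\mu_n$. Therefore
$$\frac d{d\tau}\log\prod_n|B-\mu_n|=-\sum_n\partial_\theta\mu_n=\partial_\theta F.$$
This means that the flow preserves the smooth positive density $\prod_n|B-\mu_n|^{-1}d\theta$. So the Poincaré map is conjugate to a rotation. If $\rho(B)=r$ is rational, then all the orbits are closed, and $\mu_r\equiv B$. $\square$

We will need one more equation. Take the residues at $B=\mu_n$ in the identity $dQ=Q\sum_jd\mu_j/(B-\mu_j)$, where $d$ is taken in $(\theta,\tau)$. This gives
$$dE_n=\sum_{j\ne n}\frac{E_j\,d\mu_n+E_n\,d\mu_j}{\mu_n-\mu_j}.$$
Set
$$e_n=\frac{E_n}{m_n},\qquad\gamma_n=\frac{q_n}{m_n}g_n'(v_n),\qquad K_{nj}=\frac{\gamma_n}{\mu_n-\mu_j}.$$
Since $d\mu_n=\gamma_nE_n\omega_n$, we obtain the closed system
$$dv_n=q_ne_n\,\omega_n,\qquad de_n=e_n\sum_{j\ne n}m_je_j\,(K_{nj}\,\omega_n-K_{jn}\,\omega_j).\tag{2.11}$$
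By (2.9), $\int_0^1e_n\,d\theta=1$ for every $\tau$.

### 2.4. Summable widths. Proof of Theorem 1.4

We may assume that $W>0$. Set $g_r=\frac12w_r\cos2\pi v$, and exhaust the set $\{r:w_r>0\}$ by increasing finite sets $\mathcal R_\nu$. Apply Proposition 2.3 to $\mathcal R_\nu$ with the masses $m_r=qw_r/W_\nu$, where $W_\nu=\sum_{\mathcal R_\nu}qw_r$. Denote the resulting function by $F_\nu$. By (2.8) and (2.10),
$$|\partial_\theta F_\nu|\le\sum_{r\in\mathcal R_\nu}\pi w_r\,\frac q{m_r}\,E_r=\pi W_\nu\le\pi W.$$

One has $|F_\nu|\le W$, and so $|\mu_r+F_\nu|\le|r|+2W$ by Proposition 2.1. Also $E_r\le1$ and $m_r\ge qw_r/W$. Hence for each fixed $r$ the first derivatives of $v_r$ are bounded uniformly in $\nu$. Together with $\sum w_r<\infty$ this shows that the $F_\nu$ are equicontinuous.

A subsequence converges uniformly to a function $F$ that is $\pi W$-Lipschitz in $\theta$. By (2.1) the lengths of all the segments $I_r$ converge as well. Their limits are the numbers $w_r$, including those equal to zero. $\square$

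### 2.5. Uniform estimates. Proof of Theorem 1.2

The last statement of the theorem is contained in Proposition 2.3. We prove the general statement.

Choose integers $H_1<H_2<\cdots$ such that $\|g_r\|_{C^k}\le\operatorname{ht}(r)^{-k^2}$ whenever $\operatorname{ht}(r)\ge H_k$. Put $\kappa_r=\operatorname{ht}(r)^{-k}$ for $H_k\le\operatorname{ht}(r)<H_{k+1}$, and $\kappa_r=1$ for $\operatorname{ht}(r)<H_1$. Apply Proposition 2.3 to all the rationals of height at most $\nu$, with masses proportional to $\kappa_r$. Write $h_n=\operatorname{ht}(r_n)$.

In this subsection the constants $C$ may depend on the data and on the orders of derivatives and powers involved. They do not depend on $\nu$, $n$ or $j$. The ratios $m_r/\kappa_r$ are bounded above and below by positive constants. So for every $k$
$$h_n^k\,m_n\le C,\qquad\|g_n\|_{C^k}\le C\,m_n^k.\tag{2.12}$$

**Lemma 2.4.** *Every partial derivative of $v_n$ of positive order is bounded by $Ch_n^C$. Moreover, $e_n\ge\exp(-Cq_n^2)$.*

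**Proof.** *Step 1: bounds for $e_n$.* By (2.5) and (2.12), $|K_{nj}|\le Cq_j^2$. So (2.11) gives
$$|\partial_\theta\log e_n|\le C(q_n^2+Z),\qquad Z:=\sum_jm_je_jq_j^2.$$
One has $\int_0^1Z\,d\theta=\sum_jm_jq_j^2\le C$. Therefore $\log e_n$ varies by at most $C$ on each $\theta$-segment of length $q_n^{-2}$, and by at most $Cq_n^2$ on the whole circle. The mean value of $e_n$ is $1$. Hence
$$\exp(-Cq_n^2)\le e_n\le Cq_n^2.$$

*Step 2: derivatives in $\theta$.* Suppose that $|\partial_\theta^ie_n|\le Ch_n^C$ for all $n$ and all $i\le k$. Then the $\theta$-derivatives of $v_n$ of orders $1,\dots,k+1$ have bounds of the same kind. By (2.12), the functions $g_n(v_n)$, $\gamma_n$ and their $\theta$-derivatives up to order $k$ are $O(m_n^a)$ for every $a$.

For $i\le k$, each term of $\partial_\theta^iK_{nj}$ is a product of the following factors:

- $\gamma_n$ or one of its derivatives;
- derivatives of $\mu_n-\mu_j$, which are bounded;
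- at most $k+1$ factors $(\mu_n-\mu_j)^{-1}$, each bounded by $Cq_n^2q_j^2m_n^{-2}$ according to (2.5).

The first factor absorbs all the powers of $q_n$ and $m_n^{-1}$. Thus $|\partial_\theta^iK_{nj}|\le Cq_j^{2k+2}$. Differentiating the $d\theta$-component of the second equation in (2.11) $k$ times, we get
$$|\partial_\theta^{k+1}e_n|\le Ch_n^C\sum_jm_jh_j^C\big(q_j^{2k+2}+q_n^{2k+2}\big).$$
The right-hand side is bounded by a constant times a power of $h_n$, by (2.12). This completes the induction on $k$.

*Step 3: derivatives in $\tau$.* Suppose the bound is proved for all the derivatives containing at most $b$ differentiations in $\tau$. By (2.12) the same derivatives of $\mu_n$ and of $F$ are bounded by constants. Also $|\mu_n+F|\le h_n+C$. The equation $\partial_\tau v_n=-(\mu_n+F)\partial_\theta v_n$ then gives the bound with $b+1$ differentiations in $\tau$. $\square$

Let now $\nu\to\infty$. Recall that $v_r(0,0)=0$, and that $|c_r-r|\le C$ by Proposition 2.1. By Lemma 2.4 and the diagonal argument, along a subsequence each $c_r$ converges, and each $v_r$ converges with all its derivatives on compact sets. By (2.12) and Lemma 2.4, the tails of the sums $F_\nu=-\sum g_r\circ v_r$ are small in every $C^k$ norm uniformly in $\nu$. So $F_\nu$ converges to a smooth function $F$ satisfying (1.2).

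The limit functions $v_r$ satisfy (2.9) and the equation
$$\partial_\tau v_r+(c_r+g_r(v_r)+F)\,\partial_\theta v_r=0.$$
They satisfy $\partial_\theta v_r>0$ by the lower bound in Lemma 2.4. As in the proof of Proposition 2.3, it follows that $g_r$ is an $r$-profile. Theorem 1.2 is proved. $\square$

### 2.6. Invariant densities and a self-adjoint operator

From now on $F$ is an arbitrary smooth function. Let $\mathcal H\subset L^2(\mathbb T^2)$ be the space of complex-valued functions with zero mean in $\theta$ for almost every $\tau$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$, and set $f=\Pi F$.

The operator $D=-\partial_\theta^{-1}\partial_\tau$ on $\mathcal H$ multiplies $e^{2\pi i(k\theta+l\tau)}$ by $-l/k$. It is self-adjoint on its natural domain. So is its bounded perturbation
$$\mathcal Lu=Du-\Pi(Fu).$$
The operator $\mathcal L$ preserves real-valued functions and smooth functions. Comparing Fourier coefficients, we see that for $u\in\mathcal H$, $\phi=1+u$ and $B\in\mathbb C$
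$$\partial_\tau\phi+\partial_\theta\big((B+F)\phi\big)=0\quad\Longleftrightarrow\quad(\mathcal L-B)u=f.\tag{2.13}$$
For real $B$ the equation on the left says that $\phi\,d\theta$ is invariant under the flow.

Let $\beta$ be the spectral measure of the vector $f$. Its total mass is $\|f\|^2$. For $B\in\mathbb C\setminus\operatorname{supp}\beta$ the spectral theorem defines the holomorphic function $u_B=(\mathcal L-B)^{-1}f$. Set $\phi_B=1+u_B$ and
$$\varrho(B)=\iint(B+F)\phi_B\,d\theta\,d\tau=B+\iint F\,d\theta\,d\tau+\int\frac{d\beta(s)}{s-B}.\tag{2.14}$$
This function maps the upper half-plane into itself.

### 2.7. Quantization. Proof of Theorem 1.5

**Statement 1).** The implication c) $\Rightarrow$ b) is Theorem 1.2 with $g_r=0$ for $r\notin\mathbb Z$. The implication b) $\Rightarrow$ a) is trivial. We prove a) $\Rightarrow$ c) by averaging.

Fix $k$. For large real $|B|$ set
$$u=-\sum_{i=0}^{k-1}B^{-i-1}\mathcal L^if,\qquad y=\theta+\partial_\theta^{-1}u.$$
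Then $\partial_\theta y=1+O(B^{-1})$. The derivative of $y$ along (1.1) is $\dot y=-Du+(B+F)(1+u)$. Hence
$$\Pi\dot y=f-(\mathcal L-B)u=B^{-k}\mathcal L^kf.$$
So $\dot y$ equals a function of $(\tau,B)$ up to an error $O(|B|^{-k})$. In the coordinate $y$, the lifted Poincaré map $P_B:\mathbb R\to\mathbb R$ is therefore $O(|B|^{-k})$-close to a translation.

If $B\in I_n$, then $P_B(\theta)=\theta+n$ at some point. It follows that $P_B(\theta)-\theta-n=O(|n|^{-k})$ at all points. Since $\partial_BP_B\ge\exp(-\sup|\partial_\theta F|)$, we get $w_n=O(|n|^{-k})$.

The function $\mu_n(\cdot,0)$ is an $n$-profile, because each curve $\Gamma_n(z)$ meets the circle $\tau=0$ once. All the derivatives of $P_B(\theta)$ in $(\theta,B)$ of positive order are bounded uniformly in $B$, by the variational equations. So each derivative of $\mu_n(\cdot,0)$ of positive order is bounded uniformly in $n$. Interpolating between these bounds and the bound for $w_n$, we conclude that the sequence $\mu_n(\cdot,0)-\mu_n(0,0)$ is rapidly decreasing.

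**Statement 2).** Apply Proposition 2.3 to the integers $|n|\le\nu$, with masses proportional to $h_n^{-2}$, where now $h_n=|n|+1$. The constants below do not depend on $\nu$. By (2.5), $\delta_{nj}\ge C^{-1}\max(m_n,m_j)^2$. Hence $|K_{nj}|\le Ce^{-\eta h_n/2}$. Then (2.11) gives $|\partial_\theta\log e_n|\le C$, and so $C^{-1}\le e_n\le C$.

Equip the complex space of the variables $(v_n,e_n)$ with the norm $\max_n\max(|v_n|/h_n,|e_n|)$. Consider the ball of a small radius $\varepsilon$ centered at the value of our solution at a real point $(\theta,\tau)$. On this ball $\mu_n$ changes by at most $C\varepsilon h_ne^{-\eta h_n}$. This is less than $\delta_{nj}/4$ for all $j$, if $\varepsilon$ is small enough independently of $\nu$. Thus on the ball
$$|K_{nj}|\le Ce^{-\eta h_n/2},\qquad|\mu_n+F|\le Ch_n.$$
So the right-hand sides of (2.11) are holomorphic there and bounded by $C$ in our norm.

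Apply Cauchy's existence theorem along each complex line through the given real point. It shows that the $v_n$ extend holomorphically to a complex neighborhood of $\mathbb R^2$ independent of $\nu$. They are locally bounded there uniformly in $\nu$, and $|g_n(v_n)|\le Ce^{-\eta h_n}$.

By Montel's theorem, along a subsequence the $v_n$ and $F_\nu$ converge to real-analytic functions. The $g_n$ are $n$-profiles of the limit family, as at the end of Subsection 2.5. For $r\notin\mathbb Z$ the function $\mu_r$ is constant for every $F_\nu$. By (2.1) it is constant for the limit. $\square$

### 2.8. Analyticity and linearization. Proof of Theorem 1.6

We use the following theorem of Herman and Yoccoz [12, 22]. *Let a smooth orientation-preserving circle diffeomorphism have an irrational rotation number $\alpha$, and let the inequality $|\alpha-p/q|\le q^{-3}$ have only finitely many rational solutions. Then the diffeomorphism is smoothly conjugate to a rotation.*

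**Lemma 2.5.** *For almost every $B\in J$ the left equation in (2.13) has a smooth positive solution with $\int\phi\,d\theta=1$.*

**Proof.** Let $r=p/q\in\rho(J)$. Then $I_r$ is a single point $B_r$, and all the orbits with parameter $B_r$ are closed. The lifts of one of them cut the plane into strips, with $q$ strips per unit length in $\theta$. Consider one strip, and let $\Delta(\tau)$ be its width in the $\theta$-direction. The function $\Delta$ is $q$-periodic, and $\int_0^q\Delta\,d\tau=1$ is the area of the torus.

Let $y\in[0,1]$ be the first integral on the strip that is affine and increasing in $\theta$ for $\tau=0$. Set $M_F=\sup|\partial_\theta^2F|$. For two solutions in the strip and $0\le\tau\le q$, the values of $\log(\partial\theta(\tau)/\partial\theta(0))$ differ by at most $M_F\int_0^q\Delta\,d\tau=M_F$. Hence
$$\partial_\theta y\ge e^{-M_F}/\Delta(\tau).$$
By periodicity this holds for all $\tau$.

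Now take a solution with parameter $B=B_r+\varepsilon$, $\varepsilon>0$. Along it $\dot y=\varepsilon\,\partial_\theta y$. During each time interval of length $q$ spent in the strip, $y$ grows by at least
$$\varepsilon e^{-M_F}\int_0^q\frac{d\tau}{\Delta}\ge\varepsilon e^{-M_F}q^2.$$
So the solution crosses every strip in time at most $q+e^{M_F}/(\varepsilon q)$. The case $\varepsilon<0$ is symmetric, and we get
$$|\rho(B)-r|\ge\big(q^2+e^{M_F}/|B-B_r|\big)^{-1}.$$

For $q\ge2$ the inequality $|\rho(B)-r|\le q^{-3}$ therefore implies $|B-B_r|\le2e^{M_F}q^{-3}$. On a bounded subinterval of $J$ there are $O(q)$ relevant numerators $p$. By the Borel–Cantelli lemma, $\rho(B)$ satisfies the Herman–Yoccoz hypothesis for almost every $B\in J$. For these $B$ the Poincaré map preserves a smooth positive density. Transporting it by the flow, we get $\phi$. $\square$

*Step 1: $\beta(J)=0$.* Let $s\in J$ and $\phi=1+u$ be as in Lemma 2.5. Then $f=(\mathcal L-s)u$. By the spectral theorem, $u_{s+i\varepsilon}\to u-u^0$ as $\varepsilon\downarrow0$, where $u^0$ is the projection of $u$ onto $\ker(\mathcal L-s)$. The vector $u^0$ is orthogonal to $f$. Hence
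$$\varrho(s+i0)=\iint(s+F)\phi\,d\theta\,d\tau=\rho(s),$$
where the last equality follows from the ergodic theorem.

Take a bounded interval $J'\subset J$ and a number $\alpha<\inf_{J'}\rho$. The function $\arg(\varrho-\alpha)$ is bounded and harmonic in the upper half-plane. Its boundary values vanish almost everywhere on $J'$. Being their Poisson integral, it extends continuously by zero to $J'$. By reflection, $\varrho$ extends holomorphically across $J'$ and is real on $J'$. The Stieltjes inversion formula gives $\beta(J')=0$.

Thus $u_B$ and $\varrho$ are holomorphic on $\Omega=(\mathbb C\setminus\mathbb R)\cup J$, and $\varrho=\rho$ on $J$ by continuity. By (2.14),
$$\rho'(B)=1+\int\frac{d\beta(s)}{(s-B)^2}\ge1.$$
This proves Statement 1). If $J=\mathbb R$, then $\|f\|^2=\beta(\mathbb R)=0$, which is Statement 3).

*Step 2: smoothness of $\phi_B$.* Translations in $\theta$ commute with $D$. So for non-real $B$ the translate $u_B(\theta+a,\tau)$ is given by the same resolvent formula with $F$ replaced by its translate. Differentiating this formula $k$ times in $a$, we get
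$$\|\partial_\theta^ku_B\|_{L^2}\le C_k|\operatorname{Im}B|^{-k-1},\qquad0<|\operatorname{Im}B|\le1.$$

Let $U\subset\Omega$ be a small closed disk centered at a point of $J$. Let $T$ be the projection onto a finite set of Fourier modes. The function $\log\|\partial_\theta^kTu_B\|_{L^2}$ is subharmonic in $B$. On $\partial U$ it is at most $\log C_k-(k+1)\log|\operatorname{Im}B|$, which is integrable and independent of $T$. By the Poisson inequality it is bounded above on a smaller disk, uniformly in $T$.

Hence every $\partial_\theta^ku_B$ is an $L^2$-valued holomorphic function of $B$ near $J$. Equation (2.13) gives the same for the derivatives involving $\tau$. By the Sobolev embedding theorem, $\phi_B$ is holomorphic in $B$ near $J$ with values in each $C^k(\mathbb T^2)$. It is real for $B\in J$.

*Step 3: positivity of $\phi_B$.* For $B\in J$ the form $\phi_B\,(d\theta-(B+F)\,d\tau)$ is closed, by (2.13). Its periods are $1$ and $-\rho(B)$, by (2.14). So its primitive vanishing at the origin is
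$$\Psi_B=\theta-\rho(B)\tau+\xi_B(\theta,\tau),$$
with $\xi_B$ smooth on the torus and analytic in $B$.

Along a solution with another parameter $B_0\in J$ one has $d\Psi_B/d\tau=(B_0-B)\phi_B$. Thus the time average of $\phi_B$ along this solution equals $(\rho(B_0)-\rho(B))/(B_0-B)$. As $B\to B_0$, the functions $\phi_B$ converge uniformly. So the time average of $\phi_{B_0}$ along the same solution equals $\rho'(B_0)\ge1$.

On the other hand, along this solution $\phi_{B_0}$ satisfies the homogeneous linear equation $\dot\phi=-(\partial_\theta F)\phi$, and so has constant sign. Therefore $\phi_{B_0}>0$ everywhere.

We have shown that $\partial_\theta(\theta+\xi_B)=\phi_B>0$. Since $\Psi_B$ is a first integral, the map $(\theta,\tau)\mapsto(\theta+\xi_B,\tau)$ is the required diffeomorphism. Theorem 1.6 is proved. $\square$

## 3. Families with two phase-lock intervals

Here we solve the period equations explicitly for $N=2$, $r_1=0$, $r_2=1$ and $m_1=m_2=\frac12$. They read
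$$S_1(\zeta_1)=2,\qquad S_2(\zeta_1)=-2,\qquad c_1+c_2-\zeta_1=\tfrac12.$$
Take $g_n(v)=\alpha_n\cos2\pi k_nv$ with arbitrary $\alpha_n>0$ and $k_n\in\mathbb N$, and set $\sigma_n=\sqrt{\alpha_n^2+1/4}$. Then
$$S_n(B)=\frac{\operatorname{sign}(B-c_n)}{\sqrt{(B-c_n)^2-\alpha_n^2}}.$$
So $\zeta_1-c_1=\sigma_1$ and $c_2-\zeta_1=\sigma_2$, which gives $c_1=\frac12-\sigma_2$ and $c_2=\frac12+\sigma_1$. Proposition 2.3 now takes the following form.

**Proposition 3.1.** *Define $v_1(\theta,\tau)$ and $v_2(\theta,\tau)$ by*
$$v_1+v_2=2\theta-\tau,\qquad\int_0^{v_1}\frac{du}{\sigma_1-\alpha_1\cos2\pi k_1u}-\int_0^{v_2}\frac{du}{\sigma_2+\alpha_2\cos2\pi k_2u}=2\tau.$$
*Then*
$$\frac{d\theta}{d\tau}=B-\alpha_1\cos2\pi k_1v_1-\alpha_2\cos2\pi k_2v_2$$
*is a real-analytic family on $\mathbb T^2$ with exactly two phase-lock intervals,*
$$I_0=[c_1-\alpha_1,\,c_1+\alpha_1],\qquad I_1=[c_2-\alpha_2,\,c_2+\alpha_2].$$
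*It has exactly $2k_1$ limit cycles for $B$ in the interior of $I_0$, and exactly $2k_2$ for $B$ in the interior of $I_1$.*

For $k_1=2$ and $k_2=3$ the two steps carry four and six limit cycles. A $k$-fold covering in $\theta$ of a Riccati family has exactly $2k$ limit cycles inside every integer step. Hence this family has the quantization effect, but no change of coordinates turns it into a Riccati family or a finite covering of one.
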